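\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\reu}{{\mathbb R^{n+1}_+}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\DD}{\mathbb D}
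\newcommand{\Dp}{\mathbb D_{\|}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\NT}{\widetilde N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Arbitrary magnetic potentials]{Arbitrary Potentials for Second Order Elliptic Operators: Boundary value problems with $t$-independent magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Neumann and regularity problems in the upper half-space, and above Lipschitz graphs, for the magnetic Schr\"odinger operator $-(\nabla-i\ba)\cdot A(\nabla-i\ba)+V$ with $t$-independent coefficients. The matrix $A$ is real, symmetric, bounded and elliptic. The potentials are arbitrary: we assume only that $\ba\in L^2_{\rm loc}$ is real and that $0\le V\in L^1_{\rm loc}$. The non-tangential maximal function estimates hold with constants independent of $\ba$ and $V$, and for the Neumann problem they hold in the sharp range $1<p\le2$. We also identify the domain of the Dirichlet-to-Neumann operator. It is a magnetic Sobolev space with an additional, explicit potential, which is generated by the transversal component of $\ba$.

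The Rellich identity by itself does not control that component. We combine it with a strengthened diamagnetic inequality, a boundary Hardy inequality, and a stopping time decomposition on each piece of which solutions oscillate in $t$ with a single frequency.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns magnetic Schr\"odinger operators whose coefficients do not depend on the variable transversal to the boundary. Bortz, Hofmann, Luna Garcia, Mayboroda and Poggi \cite{BHLMP1,BHLMP2} solved the basic boundary value problems for such operators when the potentials are small in scale-invariant Lebesgue spaces. We show that, for real potentials with $V\ge0$ and a real symmetric principal part, no condition on the size or regularity of the potentials is needed.

Let $n\ge2$, write points of $\mathbb R^{n+1}$ as $(x,t)$, and let
\begin{equation}\label{eq.op}
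\cL:=-(\nabla-i\ba)\cdot A(\nabla-i\ba)+V .
\end{equation}
All coefficients are functions of $x\in\rn$ alone. The $(n+1)\times(n+1)$ matrix $A$ is real, symmetric and measurable, with $\lambda I\le A\le\lambda^{-1}I$ for some $\lambda>0$. The potentials satisfy
\begin{equation}\label{eq.pot}
\ba=(\ba_{\|},\phi)\in L^2_{\rm loc}(\rn;\mathbb R^n\times\mathbb R),\qquad 0\le V\in L^1_{\rm loc}(\rn).
\end{equation}
We call $\phi$ the \emph{transversal potential}. We write
\[
D=(D_{\|},D_t):=\nabla-i\ba,\qquad \DD u:=(Du,V^{1/2}u),\qquad \Dp f:=(D_{\|}f,V^{1/2}f).
\]

Solutions are understood in the weak sense, by means of the form
\[
\mathfrak a(u,v):=\iint_{\reu}\big(ADu\cdot\overline{Dv}+Vu\bar v\big)
\quad\text{on}\quad
\cE:=\big\{u\in L^{\frac{2(n+1)}{n-1}}(\reu):\DD u\in L^2(\reu)\big\}.
\]
Since $|\nabla|u||\le|Du|$, the space $\cE$ is a Hilbert space under $\|\DD u\|_2$, with traces in $L^{2n/(n-1)}(\rn)$. For $g\in L^{2n/(n+1)}(\rn)$ there is therefore a unique $u\in\cE$ such that $\mathfrak a(u,v)=\int g\,\overline{\Tr v}$ for all $v\in\cE$. This is the \emph{energy solution} of the Neumann problem
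\begin{equation}\label{eq.N}
\begin{cases}\cL u=0&\text{in }\reu,\\ \partial_\nu u:=-e_{n+1}\cdot ADu=g&\text{on }\rn .\end{cases}
\end{equation}
The energy solution with Dirichlet datum $f\in\Tr\cE$ minimizes $\mathfrak a(u,u)$ subject to $\Tr u=f$. The minimum is a closed form on $L^2(\rn)$. Its self-adjoint operator $\Lambda:f\mapsto\partial_\nu u$ is the \emph{Dirichlet-to-Neumann operator}.

For $\cL$, the main result of \cite{BHLMP2} reads as follows. If $n\ge3$ and $\|\ba\|_{L^n}+\|V\|_{L^{n/2}}$ is small, then the $L^p$ Dirichlet, Neumann and regularity problems are well posed for $p$ near $2$. Our first theorem removes these restrictions for the Neumann problem. The modified non-tangential maximal function $\NT_q$, formed with $L^q$ averages, is recalled in Section \ref{sec.prelim}.

\begin{theorem}[Neumann problem]\label{thm.N}
Let $\cL$ be as in \eqref{eq.op}--\eqref{eq.pot}, let $g\in L^{2n/(n+1)}(\rn)$, and let $u$ be the energy solution of \eqref{eq.N}. Then
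\begin{enumerate}[(i)]
\item $\|\NT_2(\DD u)\|_{L^p}\le C\|g\|_{L^p}$ for $1<p<2$;
\item $\|\NT_q(\DD u)\|_{L^2}+\|\NT_2(\DD u)\|_{L^{2,\infty}}\le C\|g\|_{L^2}$ for $1\le q<2$.
\end{enumerate}
The constants depend only on $n$, $\lambda$, and $p$ or $q$.
\end{theorem}

The regularity problem requires a space of data that sees the transversal potential. Set
\begin{equation}\label{eq.w}
w(x):=\sup_{Q\ni x}\ \fint_Q\min\Big\{|\phi(x)-\phi(y)|,\frac1{\ell(Q)}\Big\}\,dy,
\end{equation}
the supremum being over cubes, and define
\[
\|f\|_{\cV}:=\|\Dp f\|_{L^2}+\|wf\|_{L^2},\qquad \cV:=\{f\in L^2(\rn):\|f\|_\cV<\infty\}.
\]

\begin{theorem}[Regularity problem]\label{thm.R}
Let $\cL$ be as in \eqref{eq.op}--\eqref{eq.pot}. The domain of $\Lambda$ is $\cV$, and
\begin{equation}\label{eq.main}
C^{-1}\|f\|_{\cV}\le\|\Lambda f\|_{L^2}\le C\|f\|_{\cV}.
\end{equation}
The energy solution $u$ with Dirichlet datum $f\in\cV$ satisfies
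\begin{equation}\label{eq.mainN}
\|\NT_q(\DD u)\|_{L^2}+\|\NT_2(\DD u)\|_{L^{2,\infty}}\le C_q\|f\|_{\cV},\qquad 1\le q<2 .
\end{equation}
The constants depend only on $n$, $\lambda$ and $q$.
\end{theorem}

\begin{remark}
Both theorems hold above a Lipschitz graph $t=\varphi(x)$, with constants that also depend on $\|\nabla\varphi\|_\infty$. Indeed, flattening the graph preserves the class \eqref{eq.op}--\eqref{eq.pot} and leaves $\phi$ unchanged. The $L^2$ Dirichlet problem needs no new argument, because of Kato's inequality; see \eqref{eq.dom0} and \cite{Sh25}.
\end{remark}

\begin{remark}
Theorem \ref{thm.N} is sharp. It fails for every $p>2$, and $L^{2,\infty}$ cannot be replaced by $L^2$; see Remark \ref{rm.sharp}. On the other hand, our proof uses that $A$ is real and symmetric, that $\ba$ is real and that $V\ge0$. It does not cover the complex coefficients allowed in \cite{BHLMP2}, and we consider uniqueness only among energy solutions.
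\end{remark}

The theorems apply in the physical dimension $n+1=3$ to constant fields of any direction and strength, to magnetic steps, and to fields concentrated on sheets. For the constant field with $\phi=bx_1$ we have $w\approx|b|^{1/2}$, the inverse magnetic length. For the sheet $\phi=b\sgn x_1$ we have $w\approx\min\{|b|,|x_1|^{-1}\}$, which is a Hardy potential. In general $w$ depends only on the components $\nabla\phi$ of the field.

Here is the idea of the proof. For every constant $\tau$, the function $(\partial_t-i\tau)u$ is a solution, and the corresponding Rellich identity has the error term $\int(\phi-\tau)\im(\bar fg)$, where $f=\Tr u$. If $\phi$ is constant, then \eqref{eq.main} follows at once. Otherwise the solution oscillates in $t$ with different frequencies over different parts of the boundary, and no single $\tau$ will do. We call a cube $Q$ bad when $\phi$ is not nearly constant on it at resolution $1/\ell(Q)$. Over a bad cube the magnetic energy has a spectral gap. For one disjoint family of bad cubes, this lets us dominate the Neumann function of $\cL$ by that of a scalar Schr\"odinger operator with a $t$-independent potential, whose Rellich identity has no error. We then prove geometric decay along generations of bad cubes. The result is a Hardy inequality which controls the solution over all bad cubes by $\|g\|_2$. Between two generations a single frequency $\tau$ suffices. There we compare with a Robin problem, chosen so that the Rellich error has a favorable sign. The errors of this localization lie over bad cubes, and the Hardy inequality sums them.

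We turn to earlier work. Without potentials, these results go back to Jerison and Kenig \cite{JK1,JK2}, Dahlberg and Kenig \cite{DK}, and Kenig and Pipher \cite{KP}. For $\ba=0$, Shen \cite{Sh94} treated potentials in the reverse H\"older class $RH_\infty$; see also \cite{GX}. Morris and Turner \cite{MT} treated $t$-independent $V\in RH_q$, $q\ge\max\{n/2,2\}$, with complex $A$; see also \cite{DM}. Apart from \cite{BHLMP2}, the closest work is that of Shen \cite{Sh25}. He proved uniform semiclassical $L^2$ estimates for the magnetic Laplacian in bounded Lipschitz domains, including an analogue of \eqref{eq.main}, for smooth fields of finite type. His fields may depend on $t$, so neither result contains the other. In all of these works a critical scale is defined through regularity, reverse H\"older or smallness hypotheses, none of which is available here.

Several tools come from elsewhere. Magnetic Rellich identities and Kato's inequality \cite{Ka} are used together in \cite{Sh25}. The inequality \eqref{eq.hardy} is a version for potentials of Maz'ya's capacitary Hardy inequality, recently proved for open sets in \cite{CXYYZ}. Lemma \ref{lem.area} uses the good-$\lambda$ method of \cite{DJK}. The passage from $p=2$ to $p<2$ uses the obstacle decomposition of Ouyang, Spector and Stockdale \cite{OSS}, which Ouhabaz \cite{Ou} applied to magnetic Riesz transforms.

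Section \ref{sec.prelim} collects preliminaries. Section \ref{sec.gap} proves the strengthened diamagnetic inequality, and Section \ref{sec.hardy} the boundary Hardy inequality. The lower bound in \eqref{eq.main} is obtained in Section \ref{sec.rellich}. The upper bound and the maximal function estimates are in Section \ref{sec.nt}. Up to that point the coefficients are qualitatively smooth, and Section \ref{sec.exist} removes this assumption.

\section{Notation and Preliminaries}\label{sec.prelim}

\begin{itemize}
\item Cubes lie in $\rn$ and have sides parallel to the axes. The side length of $Q$ is $\ell(Q)$, its concentric dilates are $KQ$, and $T(Q):=Q\times(0,\ell(Q))$.
\item $\cM$ is the Hardy--Littlewood maximal operator, and $\cM_qF:=\cM(|F|^q)^{1/q}$.
\item $\Gamma(x):=\{(y,t):|x-y|<2\sqrt n\,t\}$ and $NF(x):=\sup_{\Gamma(x)}|F|$. Further, $\NT_qF(x)$ is the supremum over $(y,t)\in\Gamma(x)$ of the $L^q$ average of $F$ on $B(y,t/8)\times(7t/8,9t/8)$.
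\item $A=\left(\begin{smallmatrix}A_{\|}&\bb\\ \bb^T&a_0\end{smallmatrix}\right)$ and $L_0:=-\dv A\nabla$. The Poisson operator of $L_0$ in $\reu$ is $\cP_0$, and $\omega^X$ is its elliptic measure.
\item $\sgn z:=z/|z|$ and $\sgn 0:=0$. Implicit constants depend only on $n$, $\lambda$ and displayed parameters.
\end{itemize}

Until Section \ref{sec.exist} we assume that $\cL$ is \emph{smooth}: $A$ and $\ba$ are smooth and bounded together with all derivatives, $V$ is bounded, and $\inf V>0$. No constant depends on these assumptions. Under them $\cE=H^1(\reu)$, and $\Lambda$ is a positive self-adjoint operator which maps $H^1(\rn)$ isomorphically onto $L^2(\rn)$. Solutions with data in $H^{3/2}$ belong to $H^2$. Computations are made for such solutions and extended by density. Unless we say otherwise, $u$ is a solution with trace $f\in H^1(\rn)$, and $g=\Lambda f$.

\subsection{The operator without potentials}
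We use the local boundedness, weak Harnack and Harnack estimates for $L_0$ and $L_0+W$ from \cite[Chapter 8]{GT}. By reflection they hold up to a flat boundary with zero conormal derivative, and the Neumann function of $L_0$ is $O(|X-Y|^{1-n})$. From \cite{CFMS} we use Carleson's estimate, the comparison principle, and the equivalence $\omega^X(Q)\approx\ell(Q)^{n-1}G(X,Y)$ for $Y$ in the top half of $T(Q)$ and $X$ away from $T(Q)$. Here $G$ is the Green function.

By \cite{JK1}, $\omega^X$ satisfies the scale-invariant $A_\infty$ condition, and there is $q_0=q_0(n,\lambda)\in(1,2)$ such that
\begin{equation}\label{eq.D0}
\|N\cP_0F\|_q\lesssim\|F\|_q,\qquad q_0\le q\le\infty .
\end{equation}
By \cite{KP} (see also \cite{HKMP} for the half-space),
\begin{equation}\label{eq.R0}
\|N(\partial_t\cP_0F)\|_p\lesssim_p\|\nabla F\|_p,\qquad 1<p\le2 .
\end{equation}

\subsection{Kato's inequality and the Rellich identity}
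Let $\cL u=\Phi$ and $\partial_\nu u=g$. On $\{u\ne0\}$ put $\xi:=\im(Du/u)$ and
\[
\mu:=|u|\,(A\xi\cdot\xi+V),
\]
and let $\mu=0$ elsewhere. Test the equation with $\varphi u(|u|^2+\eta^2)^{-1/2}$, where $\varphi\ge0$, and let $\eta\to0$. This gives Kato's inequality in the form
\begin{equation}\label{eq.kato}
\iint\big(A\nabla|u|\cdot\nabla\varphi+\mu\varphi\big)\le\iint|\Phi|\varphi+\int_\rn\re\big(g\,\overline{\sgn f}\big)\varphi .
\end{equation}
In particular the modulus of a solution is a subsolution of $L_0$, and
\begin{equation}\label{eq.dom0}
|u|\le\cP_0|f|,\qquad\|Nu\|_2\lesssim\|f\|_2 .
\end{equation}
Caccioppoli's inequality holds for $\DD u$ with its usual proof. Together with Harnack's inequality it shows that, if $\cL u=0$, $L_0h=0$ and $|u|\le h$, then
\begin{equation}\label{eq.cacc}
\NT_2(\DD u)(x)\lesssim\sup_{t>0}h(x,t)/t .
\end{equation}

Fix $\tau\in\mathbb R$, and write
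\[
\psi:=\phi-\tau,\qquad z:=(\partial_t-i\tau)u=D_tu+i\psi u,\qquad \|f\|_\tau:=\|\Dp f\|_2+\|\psi f\|_2 .
\]
If $\cL u=0$, then $\cL z=0$. The energy density $e:=ADu\cdot\overline{Du}+V|u|^2$ satisfies $\partial_te=2\re(ADu\cdot\overline{Dz}+Vu\bar z)$. Testing the equation with $\chi z$, for a real Lipschitz function $\chi$, we obtain
\begin{equation}\label{eq.rellichloc}
\int_\rn\chi\,\big(e+2\re g\bar z\big)=\iint\big(2\re\bar z\,ADu\cdot\nabla\chi-e\,\partial_t\chi\big).
\end{equation}
For $\chi=1$, since $g=-\bb\cdot D_{\|}f-a_0D_tu$, this becomes
\begin{equation}\label{eq.rellich}
\int_\rn\Big(A_{\|}D_{\|}f\cdot\overline{D_{\|}f}+V|f|^2-a_0|D_tu|^2+2\re g\,\overline{i\psi f}\Big)=0 .
\end{equation}
Because $A_{\|}-\bb\bb^T/a_0\ge\lambda$, it follows that for some $c_0,C_0>0$
\begin{gather}
\|g\|_2+\|Nz\|_2\lesssim\|f\|_\tau,\label{eq.up}\\
c_0\|\Dp f\|_2^2+2\re\int g\,\overline{i\psi f}\le C_0\|g\|_2^2 .\label{eq.low}
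\end{gather}

\subsection{An estimate for subsolutions}

\begin{lemma}\label{lem.area}
Let $P$ be a cube and $h$ a positive solution of $L_0h=0$ in $\reu$. Suppose that $0\le s\le h$ and $\dv A\nabla s\ge\nu\ge0$ in $T(3P)$. Then for $1<q<\infty$ and $F\ge0$,
\[
\iint_{T(2P)}tF\,d\nu\lesssim_q\|Nh\|_{L^q(2P)}\|NF\|_{L^{q'}(2P)} .
\]
\end{lemma}

\begin{proof}
For a dyadic subcube $Q$ of $2P$, let $c_Q$ be $\ell(Q)^{1-n}$ times the $\nu$-measure of the top half of $T(Q)$. Put $\mathcal A^Q:=\sum_{Q'\subset Q}c_{Q'}\one_{Q'}$ and $\mathcal A:=\mathcal A^{2P}$. The left side is at most $\int\mathcal A\,NF$, so it suffices to prove $\|\mathcal A\|_q\lesssim\|Nh\|_{L^q(2P)}$. We may assume that the sum is finite.

Let $X_Q$ lie above the center of $Q$ at height $\frac54\ell(Q)$, and let $G_Q$ be the Green function of $T(\frac32Q)$. By \cite{CFMS} and the maximum principle for $h-s$,
\[
\int\mathcal A^Q\,d\omega^{X_Q}\lesssim\iint G_Q(X_Q,Y)\,d\nu(Y)\le h(X_Q)\le\inf_QNh .
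\]
The set $\{\mathcal A>r\}$ is the union of the maximal cubes $Q$ with $\sum_{Q'\supseteq Q}c_{Q'}>r$, and on these $\mathcal A\le r+\mathcal A^Q$. Hence the $A_\infty$ property gives $|\{\mathcal A>2r,\ Nh\le\eta r\}|\le C\eta^c|\{\mathcal A>r\}|$. Take $\eta$ small and integrate in $r$.
\end{proof}

\begin{corollary}\label{cor.square}
Let $W\ge0$ be bounded, and let $z$ be a real solution of $(L_0+W)z=0$ in $T(4P)$. Then
\[
\iint_{T(2P)}t\,\big(|\nabla z|^2+Wz^2\big)\lesssim Z:=\int_{4P}z(x,0)^2\,dx+\frac1{\ell(P)}\iint_{T(4P)}z^2 .
\]
\end{corollary}

\begin{proof}
Let $r:=2/q_0$ and $s:=|z|^r$. Then $\dv A\nabla s\ge\nu:=c|z|^{r-2}(|\nabla z|^2+Wz^2)$. The subsolution $(s-\cP_0(s\one_{4P}))_+$ vanishes on $4P$. Hence $s\le h:=\cP_0(s\one_{4P})+C\fint_{T(4P)}s$ in $T(3P)$. By \eqref{eq.D0}, $\|Nh\|_{L^{q_0}(2P)}^{q_0}\lesssim Z$. Since $|z|^{2-r}\le h^{q_0-1}$, Lemma \ref{lem.area} with $q=q_0$ and $F=h^{q_0-1}$ gives the result.
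\end{proof}

\section{Cubes with a Spectral Gap}\label{sec.gap}

\begin{definition}
A cube $Q$ is \emph{$\gamma$-gapped} for $\cL$ if
\[
\gamma\iint_{T(Q)}|\zeta|^2\le\ell(Q)^2\iint_{T(Q)}|\DD\zeta|^2\qquad\text{for all }\zeta\in H^1(T(Q)).
\]
The \emph{oscillation} of $\phi$ on $Q$ is
\[
\osc(Q):=\fint_Q\fint_Q\min\{\ell(Q)|\phi(x)-\phi(y)|,1\}\,dx\,dy .
\]
\end{definition}

The gap inequality also holds on vertical translates of $T(Q)$. Let $Q\subset Q'$ and $\ell(Q')\le K\ell(Q)$. Then $\osc(Q)\le K^{2n}\osc(Q')$. Also, if $Q$ is $\gamma$-gapped, then $Q'$ is $c(K,\gamma)$-gapped, by Poincar\'e's inequality for $|\zeta|$.

\begin{lemma}\label{lem.osc}
If $\osc(Q)\ge\ep$, then $Q$ is $c\ep^2$-gapped.
\end{lemma}

\begin{proof}
Let $\ell(Q)=1$, $\|\zeta\|_{L^2(T(Q))}=1$ and $\delta:=\|\DD\zeta\|_{L^2(T(Q))}\le1$. For $0\le s\le\frac12$ put
\[
\Theta_s(x):=\int_0^{1/2}\zeta(x,t+s)\overline{\zeta(x,t)}\,dt .
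\]
The potential $\ba_{\|}$ cancels when we differentiate, so $\|\nabla\Theta_s\|_{L^1(Q)}\le2\delta$. Integrating $D_t\zeta$ along vertical segments gives $\|\Theta_s-e^{is\phi}\Theta_0\|_{L^1(Q)}\le\delta$. Poincar\'e's inequality for $|\zeta|$ gives $\|\Theta_0-\frac12\|_{L^1(Q)}\lesssim\delta$. Therefore
\[
\int_Q\int_Q|e^{is\phi(x)}-e^{is\phi(y)}|\,dx\,dy\lesssim\delta .
\]
Since $\int_0^{1/2}|e^{isr}-1|\,ds\gtrsim\min\{|r|,1\}$, we conclude that $\osc(Q)\lesssim\delta$.
\end{proof}

For $t_0\ge0$ let $B(Q,t_0):=Q\times\{t>0:|t-t_0|<\ell(Q)\}$. If this box meets $\{t=0\}$, solutions in it are required to have zero conormal derivative there.

\begin{lemma}[Loss of modulus]\label{lem.loss}
Let $\frac12Q$ be $\gamma$-gapped. Suppose that $\cL u=0$, $L_0h=0$ and $|u|\le h$ in $B(Q,t_0)$. Then
\[
|u|\le\theta h\quad\text{on } B':=\tfrac12Q\times[t_0,t_0+\tfrac12\ell(Q)],
\]
where $\theta=\theta(n,\lambda,\gamma)<1$.
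\end{lemma}

\begin{proof}
Normalize $\ell(Q)=1$ and $\inf_{B'}h=1$. By \eqref{eq.kato}, $s:=h-|u|\ge0$ satisfies $L_0s\ge\mu$. Let $\delta:=\inf_{B'}s$. Since $h\lesssim1$ on $B'$, it suffices to bound $\delta$ from below.

On an intermediate box $B''$, the weak Harnack inequality gives $\iint_{B''}s\lesssim\delta$, and the logarithmic Caccioppoli inequality gives $\iint_{B''}|\nabla s|^2s^{-2}\lesssim1$. Thus $\iint_{B''\cap\{s<1/2\}}|\nabla s|\lesssim\delta^{1/2}$. Testing $L_0s\ge\mu$ with $\eta^2(\frac12-s)_+$, for a cutoff $\eta$, yields
\[
\iint_{B'}\Big(\mu\,(\tfrac12-s)_++|\nabla s|^2\one_{\{s<1/2\}}\Big)\lesssim\delta^{1/2}.
\]
Let $\zeta:=(\frac12-s)_+\sgn u$ on $B'$. Where $\zeta\ne0$ we have $|\zeta|\le\frac12\le|u|$. Hence $|\DD\zeta|^2$ is bounded by a multiple of the last integrand. If $\delta$ is small, then $\iint_{B'}|\zeta|^2\gtrsim1$, and the gap gives $\gamma\lesssim\delta^{1/2}$.
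\end{proof}

\subsection{A strengthened diamagnetic inequality}
Let $\cF$ be a finite family of pairwise disjoint cubes such that $\frac12Q$ is $\gamma$-gapped for every $Q\in\cF$. Put
\begin{equation}\label{eq.WF}
W_\cF:=\kappa\sum_{Q\in\cF}\ell(Q)^{-2}\one_{\frac12Q}.
\end{equation}
We denote by $\cG$ and $\cG_W$ the Neumann functions of $\cL$ and $L_0+W$ in $\reu$, and also the associated integral operators.

\begin{proposition}\label{prop.dom}
There is $\kappa=\kappa(n,\lambda,\gamma)\in(0,1)$ for which the following hold with $W=W_\cF$.
\begin{enumerate}[(i)]
\item $|\cG(X,Y)|\le2\cG_W(X,Y)$ for all distinct $X,Y\in\overline{\reu}$.
\item Let the cubes of $\cF$ lie in a cube $P$. Suppose that $\cL u=0$ in $T(8P)$, that $\partial_\nu u=0$ on $8P$, and that $|u|\le1$ in $T(7P)$. Let $v$ solve $(L_0+W\one_{\{t<5\ell(P)\}})v=0$ in $T(7P)$, with zero conormal derivative on $7P$ and $v=1$ on the other faces. Then $|u|\le2v$ in $T(7P)$.
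\end{enumerate}
\end{proposition}

\begin{proof}
For (i), fix $\Phi\in C_c^\infty(\reu)$ and $\eta>0$, and let $u:=\cG\Phi$ and $v:=\cG_W|\Phi|+\eta$. For (ii), let $\Phi=0$. It suffices to show $|u|\le2v$ in both cases. Write $\widetilde W$ for the potential in the equation of $v$, so that $(L_0+\widetilde W)v\ge|\Phi|$. The number $M:=\sup|u|/v$ is finite, and we may assume $M>1$. By \eqref{eq.kato} and the maximum principle, $M$ is the supremum of $|u|/v$ over $\supp\widetilde W$.

Let $X=(x,t_0)\in\supp\widetilde W$, with $x$ in the closure of $\frac12Q$, $Q\in\cF$. Put $B:=B(Q,t_0)$. Let $G_B$ be the Green operator of $L_0$ in $B$, with zero conormal derivative on $\{t=0\}$ and zero values on the rest of $\partial B$. Let $h$ be the solution of $L_0h=0$ in $B$ which equals $v$ on that part of $\partial B$. Split $u=u_1+u_2$, where $\cL u_1=0$ in $B$ and $u_2$ vanishes on that part. Then $|u_1|\le Mh$ and $|u_2|\le G_B|\Phi|$. By Lemma \ref{lem.loss},
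\[
|u(X)|\le\theta Mh(X)+G_B|\Phi|(X).
\]
On the other hand, $h+G_B|\Phi|\le v+G_B(\widetilde Wv)$.

The cubes are disjoint, so over $Q$ we have $\widetilde W\le\kappa\ell(Q)^{-2}\one_{\frac12Q}$. By the weak Harnack inequality, the integral of $v$ over the part of $B\cap\supp\widetilde W$ within distance $r$ of $X$ is at most $Cr^{n+1}v(X)$. Since $G_B(X,Y)\lesssim|X-Y|^{1-n}$, it follows that $G_B(\widetilde Wv)(X)\le C\kappa v(X)$. Hence
\[
M\le(1+C\kappa)\max\{\theta M,1\}.
\]
Choose $\kappa$ so that $1+C\kappa<\min\{2,1/\theta\}$. Then $M\le2$.
\end{proof}

\subsection{Estimates for scalar potentials}
For a bounded $W\ge0$ on $\rn$, put
\[
\gamma_W(Q):=\ell(Q)^2\inf\Big\{\int_Q\big(|\nabla F|^2+WF^2\big):\int_QF^2=1\Big\}.
\]
Then $Q$ is $\gamma_W(Q)$-gapped for $L_0+W$. For a function $u$ on $\reu$ we set
\begin{equation}\label{eq.alpha}
\alpha_Q(u)^2:=\ell(Q)^{-3}\iint_{T(8Q)}|u|^2 .
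\end{equation}

\begin{lemma}\label{lem.scalar}
Let $v$ be a real solution of $(L_0+W)v=0$ in $T(5P)$, with conormal derivative $G$ on $5P$. Let $\mathcal Q$ be a family of cubes $Q\subset P$ from one dyadic lattice, with $\ell(Q)\le\ell(P)/8$ and $\gamma_W(Q)\ge\gamma$. Then
\[
\sum_{Q\in\mathcal Q}\alpha_Q(v)^2\lesssim_\gamma Z:=\int_{5P}G^2+\frac1{\ell(P)}\iint_{T(5P)}\big(|\nabla v|^2+Wv^2\big).
\]
\end{lemma}

\begin{proof}
We first prove a Hardy inequality. Let $m_W(x):=\sup\{1/\ell(Q):x\in8Q,\ \gamma_W(Q)\ge\gamma\}$. We claim that
\begin{equation}\label{eq.hardy}
\int_\rn m_W^2F^2\lesssim_\gamma\int_\rn\big(|\nabla F|^2+WF^2\big),\qquad F\in H^1(\rn).
\end{equation}
We may assume that $F\ge0$ and that $\inf W>0$. Let $\tilde v$ solve the Dirichlet problem for $L_0+W$ with datum $F$, and let $h:=\cP_0F\ge\tilde v$. Take $x\in8Q$ with $\gamma_W(Q)\ge\gamma$, and $t_0:=32\ell(Q)$. Lemma \ref{lem.loss}, applied to $L_0+W$ and $16Q$, gives
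\[
(1-\theta)h(x,t_0)\le(h-\tilde v)(x,t_0)\le t_0\,(Nh_t+N\tilde v_t)(x).
\]
Also $F(x)\le h(x,t_0)+t_0Nh_t(x)$. Hence $m_WF\lesssim Nh_t+N\tilde v_t$, and \eqref{eq.hardy} follows from \eqref{eq.R0} and \eqref{eq.up}.

Now let $F:=v(\cdot,0)$. Identity \eqref{eq.rellichloc}, with $\tau=0$ and the square of a cutoff, gives
\begin{equation}\label{eq.locR}
\int_{4P}\big(|\nabla v|^2+Wv^2\big)(x,0)\,dx\lesssim Z .
\end{equation}
Extend $F$ and $W$ from $2P$ to $\rn$ by repeated reflection. Apply \eqref{eq.hardy} to $F$ times a cutoff at scale $R$, divide by $R^n$, and let $R\to\infty$. Since $8Q\subset2P$ for $Q\in\mathcal Q$, we get
\[
\sum_{Q\in\mathcal Q}\ell(Q)^{-2}\int_{8Q}F^2\lesssim\int_{2P}\big(|\nabla F|^2+WF^2\big)\lesssim Z .
\]

Write $\ell=\ell(Q)$. For $0<t<8\ell<s<16\ell$,
\[
v(x,t)=F(x)+t\,v_t(x,s)-\int_0^s\min\{r,t\}\,v_{tt}(x,r)\,dr .
\]
Square, integrate, average in $s$, and apply the gap of $8Q$ to $v_t(\cdot,s)$. This gives
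\[
\alpha_Q(v)^2\lesssim\frac1{\ell^2}\int_{8Q}F^2+\frac1\ell\int_0^{16\ell}\!\!\int_{8Q}t^2\big(|\nabla v_t|^2+Wv_t^2\big).
\]
The last terms sum to at most $C\iint_{T(2P)}t(|\nabla v_t|^2+Wv_t^2)$. This is $\lesssim Z$ by Corollary \ref{cor.square} and \eqref{eq.locR}.
\end{proof}

\section{A Boundary Hardy Inequality}\label{sec.hardy}

In this section $\cB$ is a finite family of cubes from one dyadic lattice, such that $\frac12Q$ is $\gamma$-gapped for every $Q\in\cB$. Constants may depend on $\gamma$, but not on $\cB$. The Neumann datum $g$ is bounded and compactly supported.

\begin{theorem}\label{thm.hardy}
The solution $u$ of \eqref{eq.N} satisfies $\sum_{Q\in\cB}\alpha_Q(u)^2\lesssim\|g\|_2^2$.
\end{theorem}

We begin with one disjoint family. Here we gain a factor from those cubes of $\cB$ which lie near the datum. Put
\[
\mathsf n(y,r):=\#\{S\in\cB:y\in8S,\ \ell(S)\le r\},\qquad d_\cF(y):=\min_{Q\in\cF}\big(\ell(Q)+\dist(y,Q)\big).
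\]

\begin{lemma}[One generation]\label{lem.one}
There is $\vartheta<1$ such that, for every disjoint family $\cF\subset\cB$,
\[
\sum_{Q\in\cF}\alpha_Q(u)^2\lesssim\int_\rn\vartheta^{2\mathsf n(y,d_\cF(y))}|g(y)|^2\,dy .
\]
\end{lemma}

\begin{proof}
Let $W=W_\cF$ and $d=d_\cF$. Fix $X\in\reu$ and $y\in\rn$, and put $r:=\frac12\min\{d(y),|X-y|\}$. Within distance $r$ of $y$ we have $W\le4\kappa d(y)^{-2}$. By Proposition \ref{prop.dom} and Harnack's inequality, $|\cG(X,\cdot)|\lesssim\cG_W(X,y)$ within distance $r/2$ of $y$.

Suppose that $S\in\cB$, $y\in8S$ and $\ell(S)\le cr$. Let $R$ be the cube with center $y$ and side $20\ell(S)$. Then $\frac12R\supset S$ is gapped. Lemma \ref{lem.loss}, with $t_0=0$ and constant $h$, shows that the supremum of $|\cG(X,\cdot)|$ drops by a fixed factor from $T(R)$ to $T(\frac12R)$. There are at most $9^n$ such cubes $S$ of each size. So, for $\vartheta$ close enough to $1$,
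\[
|\cG(X,y)|\lesssim\vartheta^{\mathsf n(y,cr)}\cG_W(X,y)\lesssim\vartheta^{\mathsf n(y,d(y))}\Big(\frac{d(y)}r\Big)^{1/2}\cG_W(X,y).
\]

Put $\tilde g(y):=\vartheta^{\mathsf n(y,d(y))}|g(y)|$. If $|X-y|<d(y)/2$, where $X=(x,t)$, then $d(y)\le2d(x)$, and we use $\cG_W(X,y)\lesssim|X-y|^{1-n}$. We obtain
\[
|u(X)|\lesssim\cG_W\tilde g(X)+d(x)\,\cM\tilde g(x).
\]
We have $\gamma_W(Q)\gtrsim\kappa$ for $Q\in\cF$, and $\cG_W\tilde g$ has finite energy. Lemma \ref{lem.scalar} with $\ell(P)\to\infty$ therefore gives $\sum_\cF\alpha_Q(\cG_W\tilde g)^2\lesssim\|\tilde g\|_2^2$. For the other term, $x\in8Q$ implies $d(x)\lesssim\ell(Q)$. Thus $\sum_{Q\in\cF}d(x)^2\ell(Q)^{-2}\one_{8Q}(x)\lesssim1$, and the maximal theorem finishes the proof.
\end{proof}

For $P\in\cB$, let $\cB_j(P)$ be the family of cubes of $\cB$ which lie $j$ generations below $P$, with respect to inclusion in $\cB$.

\begin{lemma}[Decay along generations]\label{lem.decay}
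There is $J=J(n,\lambda,\gamma)$ with the following property. If $P\in\cB$, $\cL u=0$ and $\partial_\nu u=0$ on $8P$, then
\[
\sum_{Q\in\cB_J(P)}\alpha_Q(u)^2\le\tfrac18\,\alpha_P(u)^2 .
\]
\end{lemma}

\begin{proof}
Write $\alpha_Q=\alpha_Q(u)$. Let $\cF\subset\cB$ be a disjoint family of subcubes of $P$ of side at most $\ell(P)/8$, and let $W=W_\cF$. We claim that, for every $\eta>0$,
\begin{equation}\label{eq.two}
\sum_{Q\in\cF}\alpha_Q^2\lesssim\min\{1,\gamma_W(P)\}\,\alpha_P^2,\qquad
\sum_{\substack{S\subset P,\ \ell(S)\le\ell(P)/8\\ \gamma_W(S)\ge\eta}}\alpha_S^2\le C_\eta\,\alpha_P^2 ,
\end{equation}
where $S$ runs over dyadic cubes.

Normalize $\ell(P)=1$ and $\sup_{T(7P)}|u|=1$, so that $\alpha_P\gtrsim1$ by local boundedness. Let $v$ be as in Proposition \ref{prop.dom}(ii). There is $\Psi\in1+H^1_0(2P)$ with
\[
\int\big(|\nabla\Psi|^2+|\Psi-1|^2+W\Psi^2\big)\lesssim\min\{1,\gamma_W(P)\}.
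\]
Indeed, if $\gamma_W(P)\ge1$, take $\Psi=0$ on $P$. Otherwise let $F\ge0$ be the minimizer in the definition of $\gamma_W(P)$. Then $\|F-1\|_{H^1(P)}^2\lesssim\gamma_W(P)$, and we extend $F-1$ to $2P$.

Compare $v$ with $1+(\Psi-1)\chi(t)$, where $\chi=1$ on $[0,5]$ and $\chi=0$ on $[6,7]$. This shows that the energy of $v$ is $\lesssim\min\{1,\gamma_W(P)\}$. Since $|u|\le2v$, both parts of \eqref{eq.two} follow from Lemma \ref{lem.scalar}.

Now take $\cF=\cB_J(P)$ and $3\le j\le J-3$. Apply the first part of \eqref{eq.two} in each $S\in\cB_j(P)$, to the cubes of $\cF$ inside $S$. Then apply it in $P$, to the family $\cB_j(P)$. We get
\[
\sum_{Q\in\cF}\alpha_Q^2\le C\sum_{S\in\cB_j(P)}\min\{1,\gamma_W(S)\}\,\alpha_S^2\le C\eta\,\alpha_P^2+C\sum_{S\in\cB_j(P),\ \gamma_W(S)\ge\eta}\alpha_S^2 .
\]
Average over $j$ and use the second part of \eqref{eq.two}. The left side is then at most $(C\eta+C_\eta/(J-5))\alpha_P^2$. Choose first $\eta$ and then $J$.
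\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.hardy}]
For $P\in\cB$, split $u$ according to $g=g\one_{8P}+g\one_{\rn\setminus8P}$. Lemmas \ref{lem.one} and \ref{lem.decay} give
\begin{equation}\label{eq.rec}
\sum_{Q\in\cB_J(P)}\alpha_Q(u)^2\le\tfrac12\alpha_P(u)^2+C\int_{8P}\Big(\vartheta^{2\mathsf n(y,\ell(P))}+\vartheta^{2\mathsf n(y,d_P(y))}\Big)|g(y)|^2\,dy ,
\end{equation}
where $d_P:=d_{\cB_J(P)}$. We use this only when $\cB_J(P)\ne\emptyset$.

Fix $y$ and $j\ge0$. At most $j$ cubes $P$ with $y\in8P$ satisfy $\mathsf n(y,\ell(P))\le j$. Next consider the cubes $P$ with $y\in8P$ and $\mathsf n(y,d_P(y))\le j$, and let $r$ be the largest of their values $d_P(y)$. At most $j$ of them have $\ell(P)\le r$. If $\ell(P)>r$, some $Q\in\cB_J(P)$ lies in a dyadic cube $S$ with $r/2<\ell(S)\le r$ and $\dist(y,S)\le r$. Then $P$ is among the $J$ smallest members of $\cB$ which strictly contain $S$. There are boundedly many such $S$, so there are at most $j+CJ$ cubes $P$ in all.

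The weights in \eqref{eq.rec} therefore have bounded sum over $P$. Sum \eqref{eq.rec} over $P$, and estimate the first $J$ generations of $\cB$ by Lemma \ref{lem.one}. Since $\cB$ is finite, we may absorb $\frac12\sum\alpha_P(u)^2$.
\end{proof}

We shall use the theorem through the quantities
\[
\beta_I^2:=\iint_{T(3I)}\Big(\frac{|u|^2}{\ell(I)^3}+\frac{|\DD u|^2}{\ell(I)}\Big)+\frac1{\ell(I)^2}\int_{3I}|f|^2 .
\]

\begin{corollary}\label{cor.hardy}
For $\ep>0$, the sum of $\beta_I^2$ over all standard dyadic cubes $I$ with $\osc(11I)\ge\ep$ is at most $C_\ep\|g\|_2^2$.
\end{corollary}

\begin{proof}
It suffices to treat finitely many cubes $I$. In one of the $3^n$ one-third-shifted dyadic lattices there is a cube $Q$ with $11I\subset\frac12Q$ and $\ell(Q)\approx\ell(I)$. By Lemma \ref{lem.osc} and Theorem \ref{thm.hardy}, $\sum_I\alpha_I(u)^2\lesssim\|g\|_2^2$.

Let $0\le\eta_I\le1$ be a cutoff which equals $1$ on $T(3I)$ and is supported in $T(4I)$. The Caccioppoli and trace inequalities give
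\[
\frac1{\ell(I)}\iint\eta_I^2|\DD u|^2+\frac1{\ell(I)^2}\int\eta_I^2|f|^2\lesssim\alpha_I(u)^2+\frac1{\ell(I)}\int\eta_I^2|f||g| .
\]
Boundedly many $\eta_I$ of each scale are nonzero at a point. Hence $\sum\eta_I^2/\ell(I)\lesssim(\sum\eta_I^2/\ell(I)^2)^{1/2}$. Sum over $I$, apply the Cauchy--Schwarz inequality, and absorb.
\end{proof}

\section{Rellich Estimates}\label{sec.rellich}

\subsection{A model problem with one frequency}

\begin{proposition}\label{prop.model}
There are $\ep_0,\sigma>0$, depending only on $n$ and $\lambda$, with the following property. Let $E\subset\rn$ be measurable and $\psi=\phi-\tau$. Suppose that
\begin{equation}\label{eq.flat}
\fint_Q\one_E\min\{\ell(Q)|\psi|,1\}\le\ep_0\qquad\text{for every cube }Q .
\end{equation}
Then $B:=\Lambda-i\sigma\psi\one_{\rn\setminus E}$ satisfies $\|f\|_\tau\lesssim\|Bf\|_2$ for all $f\in H^1(\rn)$.
\end{proposition}

\begin{proof}
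Let $h:=Bf$, and insert $g=h+i\sigma\psi f\one_{\rn\setminus E}$ in \eqref{eq.low}. The left side gains the term $2\sigma\|\psi f\|^2_{L^2(\rn\setminus E)}$. The right side is at most $2C_0\|h\|_2^2+2C_0\sigma^2\|\psi f\|^2_{L^2(\rn\setminus E)}$. With $\sigma:=1/(2C_0)$ we obtain
\begin{equation}\label{eq.m1}
\|f\|_\tau\lesssim\|h\|_2+Y,\qquad Y:=\|\psi f\|_{L^2(E)} .
\end{equation}

To estimate $Y$ we use \eqref{eq.kato}. The Robin term drops out, that is, $\re(g\,\overline{\sgn f})\le|h|$. The last component of $\xi$ is $\im(z/u)-\psi$. Hence
\[
\mu\ge W|u|-2\lambda\one_E|\psi||z|,\qquad W:=\lambda\psi^2\one_E+\inf V .
\]
Let $\zeta\ge0$ solve $(L_0+W)\zeta=0$ with conormal derivative $\one_E\psi^2|f|$. Inequality \eqref{eq.low} for $L_0+W$ says that the solution $v$ with Neumann datum $G$ satisfies $\|W^{1/2}v(\cdot,0)\|_2\lesssim\|G\|_2$. By duality, $\|\zeta(\cdot,0)\|_2\lesssim Y$. Taking $\varphi=\zeta$ in \eqref{eq.kato}, we find
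\[
Y^2=\iint\big(A\nabla\zeta\cdot\nabla|u|+W\zeta|u|\big)\le\int|h|\zeta+2\lambda\iint\one_E|\psi||z|\zeta .
\]

For $K\ge1$ we have
\[
\one_E|\psi|\le\one_E|\psi|\one_{\{t|\psi|\le K\}}+\frac{tW}{\lambda K}.
\]
By \eqref{eq.flat}, the first term is the density of a Carleson measure of norm at most $K\ep_0$. For the second we use Lemma \ref{lem.area} with $s=\zeta$, $\nu=W\zeta$, the majorant $\cP_0(\zeta(\cdot,0))$, and $P$ increasing to $\rn$. Together with \eqref{eq.D0} and \eqref{eq.up}, this gives
\[
Y^2\lesssim\big(\|h\|_2+(K\ep_0+K^{-1})\|f\|_\tau\big)\,Y .
\]
Take $K=\ep_0^{-1/2}$. For small $\ep_0$ we can absorb $\|f\|_\tau$ in \eqref{eq.m1}.
\end{proof}

\subsection{The stopping time decomposition}
Fix a small $\ep=\ep(n,\lambda)>0$, chosen in Lemma \ref{lem.tree}, and a large dyadic length $L$. Let $\cS$ consist of the dyadic cubes of side $L$, together with the smaller dyadic cubes $P$ for which $\osc(9P)>\ep$. Since $\phi$ is Lipschitz, their sides are bounded below. The sets
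\[
E_P:=P\setminus\bigcup\{P'\in\cS:P'\subsetneq P\},\qquad P\in\cS,
\]
partition $\rn$.

Let $\cS'\supset\cS$ be the family of dyadic cubes $I\subset3P$ with $\ell(I)=\ell(P)$, where $P\in\cS$. If $I\in\cS'$ and $\ell(I)<L$, then $\osc(11I)\gtrsim\ep$. Let $I_x$ be the smallest cube of $\cS'$ containing $x$, and put $m(x):=1/\ell(I_x)$. Since $\osc(Q)\le2\ell(Q)w(x)$ for $x\in Q$,
\begin{equation}\label{eq.mw}
m\le\sum_{I\in\cS'}\ell(I)^{-1}\one_{3I}\lesssim w+L^{-1}.
\end{equation}

From now on $P$ ranges over the cubes of $\cS$ with $E_P\ne\emptyset$. Let $\cI_P$ be the family of maximal cubes among those $I\in\cS'$ with $I\subset3P$, $\ell(I)\le\ell(P)$ and $3I\cap E_P=\emptyset$. Put
\[
E_P^*:=3P\setminus\bigcup\cI_P\supset E_P .
\]

\begin{lemma}\label{lem.tree}
If $\ep$ is small enough, there are numbers $\tau_P$ such that the following hold, with $\psi_P:=\phi-\tau_P$.
\begin{enumerate}[(i)]
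\item Each point lies in at most $3^n$ sets $E_P^*$, and each cube lies in at most $2\cdot3^n$ families $\cI_P$.
\item The pair $(E_P^*,\tau_P)$ satisfies \eqref{eq.flat}.
\item $|\tau_P-\tau_{P'}|\lesssim m$ on $E_P^*\cap E_{P'}^*$, and $|\psi_P|\lesssim w+m$ on $E_P^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $P$ is \emph{attached} to $I\in\cS'$ if $\ell(I)\le\ell(P)$ and $3I\cap E_P\ne\emptyset$. Then $P$ is the smallest member of $\cS$ containing one of the $3^n$ dyadic cubes which make up $3I$. So at most $3^n$ cubes are attached to $I$. If $x\in E_P^*$, then $P$ is attached to $I_x$. If $I\in\cI_P$, then either $\ell(I)=\ell(P)$, or, by maximality, $P$ is attached to the smallest cube of $\cS'$ which strictly contains $I$. This proves (i).

A dyadic cube $Q'\subsetneq P$ which meets $E_P$ is not in $\cS$, so $\osc(9Q')\le\ep$. Taking for $Q'$ a child of $P$, we get $\osc(3P)\lesssim\ep$. Now let $x\in E_P^*$, and let $Q\ni x$ be dyadic with $\ell(Q)\le\ell(P)$. If $\ell(Q)<\ell(I_x)$, then $Q\notin\cS$. Otherwise $3Q$ meets $E_P$, and $Q\subset9Q'$ for some $Q'$ as above with $\ell(Q')=\ell(Q)/2$. In both cases $\osc(Q)\lesssim\ep$.

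For each such cube $R$, including $R=3P$, choose $\tau(R)$ with
\[
\fint_R\min\{\ell(R)|\phi-\tau(R)|,1\}\lesssim\ep .
\]
If $\ep$ is small, the values for two consecutive nested cubes differ by at most $C\ep/\ell(R)$. Put $\tau_P:=\tau(3P)$ and sum the geometric series. We obtain
\begin{equation}\label{eq.chain}
\fint_Q\min\{\ell(Q)|\psi_P|,1\}\lesssim\ep
\end{equation}
for $Q=3P$, and for all dyadic $Q$ which meet $E_P^*$ and have $\ell(Q)\le\ell(P)$. For larger dyadic $Q$, we use $E_P^*\subset3P$ and the case $Q=3P$. Every cube is covered by $2^n$ dyadic cubes of comparable size, so (ii) holds when $\ep$ is small.

The first part of (iii) follows from \eqref{eq.chain} for $P$ and $P'$, with $Q=I_x$. For the second, let $x\in E_P^*$. If $|\psi_P(x)|\le1/\ell(P)$, then $|\psi_P(x)|\le m(x)$. Otherwise take a dyadic $Q\ni x$ with $\ell(Q)\le\ell(P)$ and $1\le\ell(Q)|\psi_P(x)|<2$. Then \eqref{eq.chain} gives $1\le\ell(Q)w(x)+C\ep$, and so $|\psi_P(x)|\lesssim w(x)$.
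\end{proof}

For a cube $I$, let $\varphi_I$ be a Lipschitz cutoff which equals $1$ on $T(I)$ and is supported in $T(2I)$. Let $\eta_P$ equal $1$ on $T(2P)$ and be supported in $T(3P)$. Define
\[
\chi_P:=\eta_P\Big(1-\max_{I\in\cI_P}\varphi_I\Big).
\]
On $\{t=0\}$, the function $\chi_P$ equals $1$ on $E_P$ and vanishes off $E_P^*$. Moreover,
\begin{equation}\label{eq.grad}
|\nabla\chi_P|\lesssim\ell(P)^{-1}\one_{T(3P)\setminus T(2P)}+\sum_{I\in\cI_P}\ell(I)^{-1}\one_{T(2I)} .
\end{equation}

\begin{lemma}[Localization]\label{lem.local}
For each $P$,
\[
\int_{E_P}\big(|\Dp f|^2+|\psi_Pf|^2\big)\lesssim\int_{E_P^*}|g|^2+\beta_P^2+\sum_{I\in\cI_P}\beta_I^2 .
\]
\end{lemma}

\begin{proof}
Let $h_1,h_2$ be smooth and compactly supported in the interior of $E_P$, with $\|h_1\|_2+\|h_2\|_2\le1$. Put $k:=\Dp^*h_1+\psi_Ph_2$. It suffices to estimate $\int f\bar k$.

Let $B$ be the operator of Proposition \ref{prop.model} for the pair $(E_P^*,\tau_P)$. Both $B$ and $B^*$ map $H^1$ onto $L^2$, because their real part is $\Lambda$. Let $\zeta$ be the solution of $\cL\zeta=0$ whose trace is $\zeta_0:=(B^*)^{-1}k$. For every $F\in H^1$,
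\[
|\langle BF,\zeta_0\rangle|=|\langle F,k\rangle|\le\|F\|_{\tau_P}\lesssim\|BF\|_2 .
\]
Hence $\|N\zeta\|_2\lesssim\|\zeta_0\|_2\lesssim1$.

On $E_P^*$ we have $\Lambda\zeta_0=k$. Thus $\mathfrak a(\chi_Pu,\zeta)=\int f\bar k$, while $\mathfrak a(u,\chi_P\zeta)=\int\chi_Pg\bar\zeta_0$. Subtracting,
\[
\Big|\int f\bar k\Big|\lesssim\|g\|_{L^2(E_P^*)}+\iint|\nabla\chi_P|\big(|u||D\zeta|+|Du||\zeta|\big).
\]
Off $E_P$ we have $\re(\bar\zeta_0\Lambda\zeta_0)=0$. So Caccioppoli's inequality holds for $\zeta$ up to the boundary in $T(3I)$, for $I\in\cI_P$, and in $T(4P)\setminus T(P)$. By \eqref{eq.grad}, the double integral is therefore at most a constant times
\[
\beta_P\Big(\frac1{\ell(P)}\iint_{T(4P)}|\zeta|^2\Big)^{1/2}+\sum_{I\in\cI_P}\beta_I\Big(\frac1{\ell(I)}\iint_{T(3I)}|\zeta|^2\Big)^{1/2}.
\]
The cubes of $\cI_P$ are disjoint, so $\sum_I\ell(I)^{-1}\one_{T(3I)}$ is the density of a Carleson measure with bounded norm. The Cauchy--Schwarz inequality and $\|N\zeta\|_2\lesssim1$ complete the proof.
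\end{proof}

\begin{theorem}\label{thm.lower}
For smooth $\cL$ and $f\in H^1(\rn)$, we have $\|f\|_\cV\lesssim\|\Lambda f\|_2$.
\end{theorem}

\begin{proof}
By density we may assume $g\in C_c^\infty(\rn)$. Define $\psi:=\psi_P$ on $E_P$. Sum Lemma \ref{lem.local} over $P$, and use Lemma \ref{lem.tree}(i) and Corollary \ref{cor.hardy}. The cubes of side $L$ contribute $o(1)$ as $L\to\infty$, since $u\in H^1$. We obtain
\begin{equation}\label{eq.sum}
\|\Dp f\|_2^2+\|\psi f\|_2^2+\|mf\|_2^2\lesssim\|g\|_2^2+\sum_{I\in\cS'}\beta_I^2\lesssim\|g\|_2^2+o(1).
\end{equation}

It remains to estimate $wf$. Let $x\in E_P$ and $Q\ni x$. If $\ell(Q)\ge\ell(I_x)$, the average in \eqref{eq.w} is at most $m(x)$. Otherwise $Q\subset3P$, and the average is at most
\[
|\psi(x)|+\fint_Q\min\{|\psi_P|,1/\ell(Q)\}.
\]
Let $y\in Q$. If $y\in E_P^*$, then $|\psi_P(y)|\lesssim|\psi(y)|+m(y)$ by Lemma \ref{lem.tree}(iii). If $y\in I\in\cI_P$, then $x\notin3I$, so $1/\ell(Q)\le1/\ell(I)\le m(y)$. Finally, $\fint_Q\big||f(x)|-|f(y)|\big|\,dy\lesssim\ell(Q)\,\cM(\nabla|f|)(x)$. Altogether,
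\[
w|f|\lesssim\cM\big((|\psi|+m)f\big)+\cM(D_{\|}f)\qquad\text{almost everywhere.}
\]
The theorem now follows from \eqref{eq.sum} on letting $L\to\infty$.
\end{proof}

\section{Non-tangential Maximal Function Estimates}\label{sec.nt}

\subsection{Boundary estimates in $L^p$}
The following decomposition is that of \cite{OSS,Ou}. We construct it by the method of Brezis and Strauss \cite{BS}.

\begin{lemma}\label{lem.obstacle}
Let $1<p\le2$, $g\in L^p\cap L^2$ and $s>0$. There are $f^\flat\in H^1(\rn)$ and $g^\sharp$ such that
\[
g=\Lambda f^\flat+g^\sharp,\qquad|g^\sharp|\le s,\qquad\|g^\sharp\|_p\le\|g\|_p,\qquad|\{f^\flat\ne0\}|\le s^{-p}\|g\|_p^p .
\]
Consequently,
\begin{equation}\label{eq.Lp}
\|\Dp f\|_p\lesssim_p\|\Lambda f\|_p,\qquad f\in H^1(\rn),\quad1<p\le2 .
\end{equation}
\end{lemma}

\begin{proof}
The map $\pi_j(\zeta):=\zeta\min\{j,s/|\zeta|\}$ is the gradient of a convex function on $\mathbb C$. So $\Lambda f_j+\pi_j(f_j)=g$ has a solution $f_j\in H^1$. Let $\rho$ be nondecreasing and Lipschitz with $\rho(0)=0$. Then \eqref{eq.kato}, with $\varphi=\rho(|u|)$, gives $\re\langle\Lambda f,\rho(|f|)\sgn f\rangle\ge0$. Let $\rho$ increase to $|\pi_j|^{p-1}$. We find $\|\pi_j(f_j)\|_p\le\|g\|_p$, and likewise in $L^2$.

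Thus $f_j$ is bounded in $H^1$. Along a subsequence, $f_j\to f^\flat$ weakly and almost everywhere, and $\pi_j(f_j)\to g^\sharp$ weakly. On $\{f^\flat\ne0\}$ we have $|g^\sharp|=s$, which gives the bound on the measure of this set.

Now let $g=\Lambda f$. Since $\Dp f^\flat=0$ almost everywhere on $\{f^\flat=0\}$, Theorem \ref{thm.lower} gives
\[
|\{|\Dp f|>s\}|\le|\{f^\flat\ne0\}|+Cs^{-2}\|g^\sharp\|_2^2\lesssim s^{-p}\|g\|_p^p .
\]
Marcinkiewicz interpolation yields \eqref{eq.Lp}.
\end{proof}

\subsection{The case of one frequency}

\begin{lemma}\label{lem.NTone}
For every $\tau\in\mathbb R$ and $1\le q<2$,
\[
\|\NT_q(\DD u)\|_2+\|\NT_2(\DD u)\|_{2,\infty}\lesssim_q\|f\|_\tau .
\]
\end{lemma}

\begin{proof}
Multiplying $u$ by $e^{-i\tau t}$, we may assume $\tau=0$. On functions independent of $t$, the operator $\cL$ acts as an operator $H$ on $\rn$. Completing the square shows that $H$ is the magnetic Schr\"odinger operator with matrix $A_{\|}$ and potentials
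\[
\ba_{\|}+\phi A_{\|}^{-1}\bb,\qquad V+(a_0-\bb\cdot A_{\|}^{-1}\bb)\phi^2 .
\]
So $-\partial_t^2+H$ is a smooth operator of the form \eqref{eq.op}. Its Dirichlet-to-Neumann operator is $H^{1/2}$, and its boundary gradient of $F$ is pointwise comparable to $|\DD F|$, where $F$ is regarded as a $t$-independent function. Let $\widetilde{\cP}_0$ be the Poisson operator of $-\partial_t^2-\dv A_{\|}\nabla$. It dominates $e^{-tH^{1/2}}$, which is therefore a contraction on $L^q$. Put
\[
k:=H^{1/2}f,\qquad\tilde u(\cdot,t):=e^{-tH^{1/2}}f,\qquad\Xi:=Nu_t+N\widetilde{\cP}_0|k| .
\]
By \eqref{eq.D0} and \eqref{eq.up}, $\|\DD f\|_2+\|k\|_2+\|\Xi\|_2\lesssim\|f\|_0$. It suffices to show, for $1<q\le2$, that
\begin{equation}\label{eq.cotlar}
\NT_q(\DD u)\lesssim\cM_q(\DD f)+\cM_qk+\cM\Xi .
\end{equation}

Fix $x$ and a Whitney region at height $r$ in $\Gamma(x)$. Let $R$ be a cube centered at $x$, of side $Cr$, which contains the projection of the doubled region. Put $F_r:=\tilde u(\cdot,r)$ and $v:=u-F_r$. Then $\cL v=-\tilde u_{tt}(\cdot,r)$. Both $\tilde u_t$ and $\tilde u_{tt}$ are solutions, and $|\tilde u_t|\le\widetilde{\cP}_0|k|$. Hence $|\cL v|\lesssim\Xi(x)/r$ over $R$. Also $|v(y,t)|\lesssim r\,\Xi(y)$ for $t\le2r$. Local boundedness for $|v|$ and Caccioppoli's inequality bound the $L^2$ average of $\DD v$ on the Whitney region by $C\cM\Xi(x)$.

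To estimate $\DD F_r$, split $f=f_1+f_2$ with $H^{1/2}f_1=k\one_{4R}$, and split $\tilde u=\tilde u_1+\tilde u_2$ accordingly. By \eqref{eq.Lp} for $-\partial_t^2+H$,
\[
\fint_R\big(|\DD f_1|^q+|\DD(\tilde u_1(\cdot,r))|^q\big)\lesssim\fint_{4R}|k|^q .
\]
The solution $\partial_t\tilde u_2$ vanishes on $4R$. By Carleson's estimate it is bounded by $C\,\Xi(x)$ in $T(2R)$. Integrating in $t$ and using Caccioppoli's inequality at the boundary, we get
\[
\fint_R|\DD(\tilde u_2(\cdot,r)-f_2)|^2\lesssim\Xi(x)^2 .
\]
Since $F_r=f-f_1+\tilde u_1(\cdot,r)+(\tilde u_2(\cdot,r)-f_2)$, this proves \eqref{eq.cotlar}.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm.upper}
For smooth $\cL$, $f\in H^1(\rn)$ and $1\le q<2$,
\[
\|\Lambda f\|_2+\|\NT_q(\DD u)\|_2+\|\NT_2(\DD u)\|_{2,\infty}\lesssim_q\|f\|_\cV .
\]
\end{theorem}

\begin{proof}
We may assume $f\in C_c^\infty(\rn)$. On $\rn$ let $f_P:=f\chi_P/\sum_{P'}\chi_{P'}$, and let $u_P$ be the solution with datum $f_P$. The denominator lies between $1$ and $3^n$. We have $\sum f_P=f$ and $\sum|f_P|=|f|$, and $f_P$ vanishes off $E_P^*$. By \eqref{eq.mw}, \eqref{eq.grad} and Lemma \ref{lem.tree},
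\begin{equation}\label{eq.pieces}
\sum_P\|f_P\|_{\tau_P}^2\lesssim\|f\|_\cV^2+L^{-2}\|f\|_2^2 .
\end{equation}

For $x\in\rn$, let $u^x$ be the sum of those $u_P$ with $x\notin E_P^*$. By \eqref{eq.dom0},
\[
|u^x|\le h^x:=\cP_0|f|-\sum_{P:\,x\in E_P^*}\cP_0|f_P| ,
\]
and $h^x(x,0)=0$. Hence $h^x(x,t)\le t\,\Xi(x)$, where
\[
\Xi:=N\big(\partial_t\cP_0|f|\big)+\sum_P\one_{E_P^*}N\big(\partial_t\cP_0|f_P|\big).
\]
By \eqref{eq.R0} and bounded overlap, $\|\Xi\|_2^2$ is bounded by the right side of \eqref{eq.pieces}. Letting $t\to0$ gives $|D_tu^x(x,0)|\le\Xi(x)$ for almost every $x$, and \eqref{eq.cacc} gives $\NT_2(\DD u^x)(x)\lesssim\Xi(x)$. Therefore, for $1\le r\le2$,
\[
|D_tu(\cdot,0)|+\NT_r(\DD u)\lesssim\Xi+\sum_P\one_{E_P^*}\big(|D_tu_P(\cdot,0)|+\NT_r(\DD u_P)\big).
\]
At each point at most $3^n$ terms of the sum are nonzero. Apply \eqref{eq.up} and Lemma \ref{lem.NTone} to $u_P$ with $\tau=\tau_P$, use \eqref{eq.pieces}, and let $L\to\infty$.
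\end{proof}

\begin{corollary}\label{cor.Lp}
For smooth $\cL$, $1<p<2$ and $g\in L^p\cap L^2$, we have $\|\NT_2(\DD u)\|_p\lesssim_p\|g\|_p$.
\end{corollary}

\begin{proof}
Decompose $g$ at height $s$ by Lemma \ref{lem.obstacle}, and write $u=u^\flat+u^\sharp$ accordingly. By Theorems \ref{thm.lower} and \ref{thm.upper},
\[
|\{\NT_2(\DD u^\sharp)>s\}|\lesssim s^{-2}\|g^\sharp\|_2^2\le s^{-p}\|g\|_p^p .
\]
On $\{f^\flat=0\}$, inequality \eqref{eq.cacc} gives $\NT_2(\DD u^\flat)\lesssim N(\partial_t\cP_0|f^\flat|)$. By \eqref{eq.R0} and \eqref{eq.Lp}, the $L^p$ norm of the latter is $\lesssim\|\Lambda f^\flat\|_p\le2\|g\|_p$. Thus $g\mapsto\NT_2(\DD u)$ is of weak type $(p,p)$ for every $1<p\le2$, and we interpolate.
\end{proof}

\section{Existence}\label{sec.exist}

We now return to the hypotheses \eqref{eq.op}--\eqref{eq.pot}. The truncation and mollification argument of Leinfelder and Simader \cite{LS} shows that $C_c^\infty(\overline{\reu})$ is dense in $\cE$, and also in $\{u\in\cE:\Tr u\in L^2\}$ with its natural norm.

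Let $A_j$ be mollifications of $A$. Choose $\ba_j\in C_c^\infty(\rn)$ with $\ba_j\to\ba$ in $L^2_{\rm loc}$, and put $V_j:=\min\{V,j\}+1/j$. The operators $\cL_j$ are smooth, and we give the associated objects the index $j$. On $B(0,R)$ we have
\[
|w_j-w|\le|\phi_j-\phi|+\cM\big((\phi_j-\phi)\one_{B(0,CR)}\big)+1/R .
\]
Hence $w\in L^2_{\rm loc}$, and $w_j\to w$ in $L^2_{\rm loc}$. In particular, $C_c^\infty(\rn)$ is dense in $\cV$, again by \cite{LS}.

We use the following compactness. Suppose that $u_j\in H^1(\reu)$ and that $\|\DD_ju_j\|_2$ is bounded. Then $u_j$ is bounded in $L^{2(n+1)/(n-1)}$, and $\nabla u_j=D_ju_j+i\ba_ju_j$ is locally bounded in $L^r$ for some $r>1$. So a subsequence converges weakly, together with its traces, to some $u\in\cE$, and $\DD_ju_j\to\DD u$ weakly in $L^2$. It follows that $\mathfrak a_j(u_j,v)\to\mathfrak a(u,v)$ for $v\in C_c^\infty(\overline{\reu})$, and that
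\begin{equation}\label{eq.fatou}
\NT_q(\DD u)\le\liminf_{j\to\infty}\NT_q(\DD_ju_j),\qquad1\le q\le2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.N}]
Suppose that $g\in L^p$. Choose $g_j\in C_c^\infty(\rn)$ converging to $g$ in $L^p$ and in $L^{2n/(n+1)}$. The Neumann solutions $u_j$ for $\cL_j$ and $g_j$ have bounded energy, and their limit is the energy solution $u$. The estimates follow from Theorems \ref{thm.lower} and \ref{thm.upper}, Corollary \ref{cor.Lp}, \eqref{eq.fatou} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.R}]
Let $f\in C_c^\infty(\rn)$. Then $\|f\|_{\cV_j}\to\|f\|_\cV$, so $\Lambda_jf$ is bounded in $L^2$ by Theorem \ref{thm.upper}. Passing to weak limits, we find that $f$ is in the domain of $\Lambda$, that $\|\Lambda f\|_2\lesssim\|f\|_\cV$, and that \eqref{eq.mainN} holds. These statements extend to all $f\in\cV$ by density, because $\Lambda$ is closed and $\mathfrak a(u,u)=\langle\Lambda f,f\rangle$.

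Conversely, let $f$ be in the domain of $\Lambda$, and let $\eta>0$. Put $f_j:=(\eta+\Lambda_j)^{-1}(\eta+\Lambda)f$. These functions are bounded in $L^2$, and the corresponding solutions have bounded energy. Any weak limit $F$ of $f_j$ satisfies $(\eta+\Lambda)F=(\eta+\Lambda)f$, and so equals $f$. By Theorem \ref{thm.lower} and the spectral theorem,
\[
\|f_j\|_{\cV_j}\lesssim\|\Lambda_jf_j\|_2\le\|(\eta+\Lambda)f\|_2 .
\]
The functions $\ba_j$, $V_j^{1/2}$ and $w_j$ converge in $L^2_{\rm loc}$. Hence $f\in\cV$ and $\|f\|_\cV\lesssim\|(\eta+\Lambda)f\|_2$. Let $\eta\to0$.
\end{proof}

\begin{remark}[Sharpness]\label{rm.sharp}
Let $A=I$, $\ba=0$ and $V(x)=V_0(x_1)\one_{\{|x|<1\}}$, where $0\le V_0\in L^1(-\frac12,\frac12)$ is not in $L\log L$. Let $g\in C_c^\infty(\rn)$ be nonnegative, nonzero and supported in $\{|x|>2\}$. The potential belongs to the Kato class. By reflection and Harnack's inequality \cite{AS}, $u$ is bounded below by a positive constant near $\{|x|\le1,\ t=0\}$. On the unit ball, $\NT_2(\DD u)^2$ therefore dominates a multiple of the local maximal function of $V$, which is not integrable \cite{St}. Also $\NT_1(\DD u)\gtrsim V^{1/2}$, and $V^{1/2}$ belongs to no $L^p$ with $p>2$.
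\end{remark}

\end{document}
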